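# BANDING LARGE COVARIANCE MATRICES WITHOUT NORMALITY OR A KNOWN ORDERING

Claude

*Autonomous unpublished manuscript*

Bickel and Levina proved that a covariance matrix whose rows decay at rate $\alpha$ away from the diagonal can be estimated in operator norm at rate $(n^{-1}\log p)^{\alpha/(2\alpha+2)}$, provided the data are Gaussian and the variables are correctly ordered. We remove both provisos and obtain faster rates. If the ordering is unknown and linear combinations of the variables have bounded fourth moments, the minimax exponent is $\alpha/(2\alpha+1)$. This is a polynomial improvement on thresholding, even for Gaussian data. If the individual variables merely have $\beta\ge4$ bounded moments, the minimax exponent is $\alpha/(2\alpha+\beta/(\beta-2))$, whether or not the ordering is known. We also find the minimax rates for $2<\beta<4$ and, with a known ordering, for marginally sub-Gaussian variables. The estimates adapt to $\alpha$. Under the planted clique hypothesis, the original exponent is the best attainable in polynomial time when the ordering is unknown and only marginal tails are controlled.

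**1. Introduction.** Principal components, discriminant functions and linear predictors are all computed from an estimated covariance matrix, and their accuracy is governed by its error in operator norm. When the number of variables $p$ exceeds the sample size $n$, this error can be small only if the matrix has some structure. A common one is that the variables can be arranged along a line so that distant ones are nearly uncorrelated.

Bickel and Levina [5] required the entries of each row lying more than $k$ places from the diagonal to have absolute sum at most $Ck^{-\alpha}$. Their Theorem 1 gives the banded sample covariance matrix the rate

$$\left(\frac{\log p}{n}\right)^{\alpha/(2\alpha+2)} \tag{1}$$

for Gaussian data. They extended (1) to marginally sub-Gaussian variables. For variables with $\beta$ moments they gave a bound that tends to zero when $p^{4/\beta}/n\to0$. Their discussion also raises the case of a matrix that is banded only after a permutation.

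For jointly sub-Gaussian data in a known order, Cai, Zhang and Zhou [12] showed that the minimax rate is

$$n^{-\alpha/(2\alpha+1)}+\left(\frac{\log p}{n}\right)^{1/2} \tag{2}$$

when $p\ge n^{1/(2\alpha+1)}$, and that tapering attains it. Cai and Yuan [11] attained it without knowing $\alpha$, and Xiao and Bunea [25] proved optimality of banding itself. Versions for operators and lattices appear in [2, 22]. Since (2) is optimal in its own setting, further progress on rates has to come from removing its hypotheses.

Less is known once they are removed. Ke et al. [17] obtained $(n^{-1}\log(np))^{\alpha/(2\alpha+1)}$ with a known ordering and bounded kurtosis in every direction. Conditions on every direction are much stronger than the marginal conditions of [5]. With an unknown ordering, one can try to recover it, as Wagaman and Levina [24] do, but the best rates we know of come from thresholding [6, 15] and its robust versions [3]. Thresholding again gives (1). Cai and Zhou [13] proved that (1) is minimax when each row is only assumed to lie in a weak $\ell_q$ ball with $q=1/(\alpha+1)$. Thus row sparsity alone cannot give more.

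In this paper we show that the existence of a good ordering is enough to improve the exponent in (1), and that any number of marginal moments above four suffices. Two facts are responsible. Two matrices that are nearly banded in *different* orderings are close as soon as their small principal submatrices are close (Lemma A.1). Also, under marginal moments, all small principal submatrices can be estimated at once, with no logarithmic loss beyond $\log p$ (Lemma A.2 and Proposition 1).

Section 2 defines the estimate. Section 3 gives the classes of matrices (Section 3.1), the rates (Section 3.2), an oracle inequality (Section 3.3) and matching lower bounds (Section 3.4). Section 4 treats computation and Section 5 is a discussion. Proofs are collected in the Appendix.

**2. The model and a regularized covariance estimate.** Let $\mathbf X_1,\dots,\mathbf X_n$ be independent copies of $\mathbf X=(X_1,\dots,X_p)^T$, which has mean zero and covariance $\Sigma=[\sigma_{ij}]$. An unknown mean can be removed by passing to $(\mathbf X_{2i-1}-\mathbf X_{2i})/\sqrt2$. We write $\|\cdot\|$ for the Euclidean and operator norms, $A_I$ for the principal submatrix of $A$ on $I$, $*$ for the entrywise product, and $J$ for the identity. The letter $c$ denotes positive constants that may change from line to line and depend only on the fixed parameters of the model.

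Let $p\ge2$, fix $0<\delta\le1/2$, and put

$$\eta=n^{-1}\log(p/\delta).$$

We assume $\eta\le1/e$. Note that $n\eta\ge\log(2p)>1$.

2.1. *Tails and orderings.* We consider three conditions:

- (T1) $E(v^T\mathbf X)^4\le K^4$ for every unit vector $v$.
- (T2) $E|X_j|^\beta\le K^\beta$ for every $j$, where $2<\beta<\infty$.
- (T3) $E\exp(X_j^2/K^2)\le2$ for every $j$.

Condition (T1) covers the distributions in [11, 12]. Conditions (T3) and (T2) correspond to Extensions I and II of Theorem 1 in [5].

An *ordering* is a permutation $\pi$ of $\{1,\dots,p\}$, and its *intervals* are the sets $\pi^{-1}(\{s,s+1,\dots,t\})$. We are given a nonempty set $\Pi$ of candidate orderings, and $\mathcal I$ is the family of all their intervals. The ordering is *known* if $\Pi=\{\mathrm{id}\}$ and *unknown* if $\Pi$ contains every permutation.

Table 1 lists the cases we treat. In each, $\rho(k)$ will be the error on submatrices of size $k$, and $\psi$ the error on the whole matrix. Cases (c) and (d) agree at $\beta=4$.

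TABLE 1. *Local and global rates*

| Case | Tails | $\Pi$ | $\rho(k)$ | $\psi$ |
|---|---|---|---|---|
| (a) | (T1) | $\{\mathrm{id}\}$ | $(k/n+\eta)^{1/2}$ | $n^{-\alpha/(2\alpha+1)}+\eta^{1/2}$ |
| (b) | (T1) | any | $(k\eta)^{1/2}$ | $\eta^{\alpha/(2\alpha+1)}$ |
| (c) | (T2), $\beta\ge4$ | any | $(k^{\beta/(\beta-2)}\eta)^{1/2}$ | $\eta^{\alpha/(2\alpha+\beta/(\beta-2))}$ |
| (d) | (T2), $\beta\le4$ | any | $k\eta^{1-2/\beta}$ | $\eta^{(1-2/\beta)\alpha/(\alpha+1)}$ |
| (e) | (T3) | $\{\mathrm{id}\}$ | $(k\eta\log(1/\eta))^{1/2}$ | $(\eta\log(1/\eta))^{\alpha/(2\alpha+1)}$ |

2.2. *Local estimates.* For each $I\in\mathcal I$ we define an estimate $\hat S^I$ of $\Sigma_I$. Write $k=|I|$.

In cases (c)–(e), clip each coordinate at the level $T=K\eta^{-1/\beta}$ under (T2), or $T=K(2\log(1/\eta))^{1/2}$ under (T3):

$$Y_{ij}=\operatorname{sign}(X_{ij})\min(|X_{ij}|,T),\qquad \hat S=\frac1n\sum_{i=1}^n\mathbf Y_i\mathbf Y_i^T .$$

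Set $\hat S^I=\hat S_I$ if $\rho(k)\le1$, and $\hat S^I=0$ otherwise.

In cases (a) and (b) we use the standard median-of-means construction; see [19]. Let $N_k$ be the number of sets of size $k$ in $\mathcal I$, and let $x_k=\log(9^kN_kp/\delta)$. Split the sample into $\lceil8x_k\rceil$ equal groups, as large as possible, and discard the remainder. Let $\hat q(v)$ be the median of the group averages of $(v^T\mathbf X_i)^2$, or $0$ if $\lceil8x_k\rceil>n$. Take a $1/4$-net of the unit sphere of $\mathbb R^I$ with at most $9^k$ points. Then $\hat S^I$ is a symmetric matrix $S$ minimizing the maximum of $|v^TSv-\hat q(v)|$ over the net.

PROPOSITION 1. *Suppose $\|\Sigma\|\le1/\varepsilon_0$. In each case of Table 1 there is $c_1$, depending only on $\varepsilon_0$, $K$ and $\beta$, such that with probability at least $1-\delta$,*

$$\|\hat S^I-\Sigma_I\|\le r(|I|)\quad\text{for all }I\in\mathcal I,\qquad\text{where } r(k)=c_1\rho(k). \tag{3}$$

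Case (c) is the difficult one, since a union bound over subsets would lose a factor $\sqrt k$. The statement is a restricted isometry property, for which the bounds of [16, 21] for bounded coordinates carry additional logarithms.

2.3. *Choice of the ordering and the banding parameter.* For a symmetric matrix $S=[s_{ij}]$ and an integer $k\ge1$, define

$$t_\pi(S,k)=\max_j\sum_{i:\,|\pi(i)-\pi(j)|>k}|s_{ij}|,\qquad \Psi(S)=\min_{\pi\in\Pi}\ \min_{k\ge1}\ \{t_\pi(S,k)+r(2k)\}.$$

The minimum is attained at some $k\le p$, so $\Psi$ is continuous. Call $S$ *compatible* with the data if its eigenvalues lie in $[\varepsilon_0,1/\varepsilon_0]$ and

$$\|S_I-\hat S^I\|\le r(|I|)\quad\text{for all }I\in\mathcal I.$$

The compatible matrices form a compact set. Our estimate $\hat\Sigma$ is a measurable minimizer of $\Psi$ on this set, or $J$ if the set is empty.

Choosing the simplest object that agrees with the data at every scale is in the spirit of Lepski [18]. Fitting a banded matrix through directions supported on intervals was used, for a known ordering, by Chen, Gao and Ren [14].

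**3. Main results.**

3.1. *Classes of covariance matrices.* For $0<\varepsilon_0<1$ and $\alpha,C>0$, let

$$\begin{aligned}\mathcal U_\Pi(\varepsilon_0,\alpha,C)=\{\Sigma:\ &\varepsilon_0\le\lambda_{\min}(\Sigma)\le\lambda_{\max}(\Sigma)\le1/\varepsilon_0,\\ &\text{and for some }\pi\in\Pi,\ t_\pi(\Sigma,k)\le Ck^{-\alpha}\text{ for all }k\ge1\}.\end{aligned}$$

With a known ordering this is the class $\mathcal U$ of [5]. With an unknown ordering it consists of all relabelings of members of $\mathcal U$. No stationarity or monotonicity is imposed, and the ordering need not be identifiable.

3.2. *Rates of convergence.* The following is our main theorem.

THEOREM 1. *In each case of Table 1, and for every $\Sigma\in\mathcal U_\Pi(\varepsilon_0,\alpha,C)$, with probability at least $1-\delta$,*

$$\|\hat\Sigma-\Sigma\|+\|\hat\Sigma^{-1}-\Sigma^{-1}\|\le c\,\psi .$$

*The constant depends only on $\varepsilon_0,\alpha,C,K,\beta$. The estimate does not depend on $\alpha$ or $C$.*

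*Remarks on convergence rates.* (1) Take $\delta=1/p$, so that $\eta=2n^{-1}\log p$. Cases (b) and (c) with $\beta>4$ have larger exponents than (1), although neither normality nor the ordering is available. For $\alpha=1$, the exponent $1/4$ becomes $2/7$ with six marginal moments and $1/3$ under (T1).

(2) For every $\beta>2$, consistency requires only $n^{-1}\log p\to0$, in place of the condition $p^{4/\beta}/n\to0$ in [5].

(3) The loss is bounded, so $\delta=1/n$ gives $E\|\hat\Sigma-\Sigma\|^2\le c\psi^2$. Case (a) therefore extends the adaptive rate (2) of [11, 12] from sub-Gaussian tails to fourth moments, and removes the logarithmic loss in [17].

(4) The principal new upper bounds are (b) and (c). For known $\alpha$, case (a) could also be obtained by inserting the estimates of [1, 20] into the block decomposition of [12]. Case (d) is within reach of robust thresholding [3], and case (e) uses only the matrix Bernstein inequality. We include these cases because they too turn out to be sharp.

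3.3. *General decay.* Theorem 1 follows from a bound that assumes no particular decay.

THEOREM 2. *In each case of Table 1, if the eigenvalues of $\Sigma$ lie in $[\varepsilon_0,1/\varepsilon_0]$, then with probability at least $1-\delta$,*

$$\|\hat\Sigma-\Sigma\|\le32\min_{\pi\in\Pi}\ \min_{k\ge1}\ \{t_\pi(\Sigma,k)+r(2k)\}.$$

For example, suppose $\Sigma$ is exactly $k$-banded after an unknown permutation, as in Section 7 of [5]. Under (T1) the error is of order $(k\eta)^{1/2}$, whereas the bound for thresholding is $k\eta^{1/2}$.

3.4. *Lower bounds.* None of the rates in Table 1 can be improved. In the next theorem $\psi$ is evaluated at $\eta=n^{-1}\log p$.

THEOREM 3. *Let $K\ge3$ under* (T1) *or* (T3)*, and $K\ge2+\sqrt\beta$ under* (T2)*. Let the ordering be unknown in case* (b) *and known in the other cases. There are $c_2,\eta_0>0$, depending only on $\varepsilon_0,\alpha,C,\beta$, such that if $p\ge n\ge2$ and $\eta\le\eta_0$, then*

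$$\inf_{\tilde\Sigma}\ \sup\ P\big(\|\tilde\Sigma-\Sigma\|\ge c_2\psi\big)\ge\tfrac12 .$$

*The infimum is over all estimates. The supremum is over mean zero laws satisfying the tail condition with $\Sigma\in\mathcal U_\Pi(\varepsilon_0,\alpha,C)$. In cases* (a) *and* (b) *it may be restricted to Gaussian laws. The same bound holds for estimating $\Sigma^{-1}$.*

Thus, for Gaussian data, not knowing the ordering costs at most a factor $(\log p)^{\alpha/(2\alpha+1)}$. Under (T2) it costs only a constant. The rate (1) is exactly the minimax rate under four marginal moments. Finally, the rate (2) is unattainable under the marginal sub-Gaussian condition of [5], so some condition on the joint law is needed in [12].

**4. Computation.** With a known ordering, cases (c)–(e) are tractable. For each $k\le p$, minimizing $t_{\mathrm{id}}(S,k)$ over compatible $S$ is a semidefinite program of polynomial size. If $\alpha$ is also known, (A1) below shows that it is enough to taper $\hat S$.

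With an unknown ordering, $\hat\Sigma$ requires a search over permutations. A fast alternative under four marginal moments is thresholding. By (A7) below with $\beta=4$, the entries of $\hat S-\Sigma$ are at most $\lambda=c\eta^{1/2}$ in absolute value. Setting to zero the entries of $\hat S$ smaller than $2\lambda$ in absolute value leaves errors of at most $3\min(|\sigma_{ij}|,\lambda)$. The operator norm error is then at most $3\{(2k+1)\lambda+Ck^{-\alpha}\}$ for every $k$, which gives (1).

No fast method has a better exponent if the following form of the planted clique hypothesis holds.

ASSUMPTION PC. *Fix any $0<\epsilon<1/2$. Under the null, a graph on $2n$ vertices has independent edges of probability $1/2$. Under the alternative, each vertex is in addition marked independently with probability $n^{-1/2-\epsilon}$, and all marked vertices are joined. No randomized polynomial-time test based on the graph has both error probabilities tending to zero.*

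THEOREM 4. *Suppose Assumption* PC *holds, $p=n$, and the ordering is unknown. For no $\epsilon>0$ is there a randomized polynomial-time estimate $\tilde\Sigma$ with*

$$\sup P\big(\|\tilde\Sigma-\Sigma\|>n^{-\alpha/(2\alpha+2)-\epsilon}\big)\to0,$$

*where the supremum is over mean zero laws on $\{-1,1\}^p$ with $\Sigma\in\mathcal U_\Pi(\varepsilon_0,\alpha,C)$.*

These laws satisfy (T2) for every $\beta$. Under Assumption PC, the statistical and polynomial-time exponents in case (c) therefore differ for every $\beta>4$. The reduction is adapted from Berthet and Rigollet [4].

**5. Discussion.** I. One combination is absent from Table 1, namely (T3) with an unknown ordering. Since (T3) implies (T2) for every $\beta$, with $K$ depending on $\beta$, case (c) gives every exponent below $\alpha/(2\alpha+1)$. The lower bound of case (e) still applies. We have not determined the logarithmic factor.

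II. The estimate adapts to the decay and the ordering, but it uses $\varepsilon_0$, $\delta$ and the tail parameters. We make no claim of adaptation to these.

III. The laws used in Theorem 4 are not Gaussian. The theorem leaves open whether the rate in case (b) can be reached in polynomial time for Gaussian data.

## APPENDIX: ADDITIONAL LEMMAS AND PROOFS

We use repeatedly that the operator norm of a symmetric matrix is at most its largest absolute row sum. Symmetrization and the inequalities of Khintchine, Bernstein and Fano are used in their textbook forms. We also need three concentration results.

**(F1)** (Gaussian concentration; see [7].) If $W_1,\dots,W_N$ are $L$-Lipschitz functions of a standard Gaussian vector, then $E\max_lW_l\le\max_lEW_l+L\sqrt{2\log N}$.

**(F2)** (Bousquet [9].) Let $Z=\sup_\phi|n^{-1}\sum_i\phi(\mathbf X_i)|$, over a countable class of centered functions bounded by $b$ and with variances at most $\sigma^2$. With probability at least $1-e^{-x}$,
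$$Z\le2EZ+\sigma\sqrt{2x/n}+4bx/(3n).$$

**(F3)** (Matrix Bernstein inequality [23].) Let $A_i$ be i.i.d. centered symmetric $k\times k$ matrices with $\|A_i\|\le b$ and $\|EA_i^2\|\le\sigma^2$. With probability at least $1-2ke^{-x}$,
$$\Big\|n^{-1}\sum_iA_i\Big\|\le\sigma\sqrt{2x/n}+2bx/(3n).$$

The key to Theorem 2 is a deterministic comparison of two orderings. The representation of a single taper by diagonal blocks, with which the proof begins, is from [12].

LEMMA A.1. *Let $S$ and $\Sigma$ be symmetric, let $\pi,\pi'$ be orderings, and let $k\ge1$. Suppose $\|(S-\Sigma)_I\|\le\omega$ for every interval $I$ of $\pi$ or of $\pi'$ with $|I|\le2k$. Then*

$$\|S-\Sigma\|\le15\,\omega+t_\pi(\Sigma,k)+t_{\pi'}(S,k).$$

PROOF. For $m\ge1$ and a shift $s\in\{0,\dots,m-1\}$, group the indices by the value of $\lfloor(\pi(i)+s)/m\rfloor$. The groups are intervals of $\pi$ of size at most $m$. Indices $i$ and $j$ share a group for exactly $(m-|\pi(i)-\pi(j)|)_+$ shifts. Put

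$$F_m=\big[(1-|\pi(i)-\pi(j)|/m)_+\big].$$

For any symmetric $A$, the matrix $F_m*A$ is then an average of $m$ block diagonal matrices whose blocks are submatrices $A_I$ on such intervals.

Let $V=2F_{2k}-F_k$. Its entries lie in $[0,1]$ and equal $1$ when $|\pi(i)-\pi(j)|\le k$. Moreover,

$$\|V*A\|\le3\max\{\|A_I\|:\ I\text{ an interval of }\pi,\ |I|\le2k\}\le3\|A\|. \tag{A1}$$

Define $V'$ from $\pi'$ in the same way. With $D=S-\Sigma$ and $Q=[(1-v_{ij})(1-v'_{ij})]$,

$$D=V*D+V'*D-V*(V'*D)+Q*S-Q*\Sigma .$$

By (A1), the first three terms have norms at most $3\omega$, $3\omega$ and $9\omega$. The entries of $Q$ lie in $[0,1]$ and vanish on the $k$-band of *each* ordering. Row sums therefore give $\|Q*S\|\le t_{\pi'}(S,k)$ and $\|Q*\Sigma\|\le t_\pi(\Sigma,k)$. □

PROOF OF THEOREM 2. Work on the event (3), whose probability is established below. Then $\Sigma$ is compatible, so $\Psi(\hat\Sigma)\le\Psi(\Sigma)$. Let $(\pi,k)$ attain $\Psi(\Sigma)$, let $(\hat\pi,\hat k)$ attain $\Psi(\hat\Sigma)$, and put $m=\max(k,\hat k)$. Each of

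$$t_\pi(\Sigma,m),\qquad t_{\hat\pi}(\hat\Sigma,m),\qquad r(2m)$$

is at most $\Psi(\Sigma)$. Both matrices are compatible and $r$ is increasing, so $\|(\hat\Sigma-\Sigma)_I\|\le2r(2m)$ for all $I\in\mathcal I$ with $|I|\le2m$. Lemma A.1 gives $\|\hat\Sigma-\Sigma\|\le(30+2)\Psi(\Sigma)$. □

PROOF OF THEOREM 1. By Theorem 2, $\|\hat\Sigma-\Sigma\|\le32\{Ck^{-\alpha}+c_1\rho(2k)\}$ for all $k\ge1$. Take $k=\lceil n^{1/(2\alpha+1)}\rceil$ in case (a) and $k=\lceil\psi^{-1/\alpha}\rceil$ in the other cases. Both terms are then at most $c\psi$. Finally,

$$\|\hat\Sigma^{-1}-\Sigma^{-1}\|=\|\hat\Sigma^{-1}(\Sigma-\hat\Sigma)\Sigma^{-1}\|\le\varepsilon_0^{-2}\|\hat\Sigma-\Sigma\|.\qquad\square$$

To prove Proposition 1 we need a bound for a quadratic process. Write $|\cdot|_a$ for the $L_a$ norm on a probability space. For $f\in\mathbb R^n$ this means $|f|_a=(n^{-1}\sum_i|f(i)|^a)^{1/a}$. For $\beta\ge4$ put

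$$\theta=\frac2{\beta-2}\in(0,1],\qquad \frac1q=\frac12-\frac1\beta=\frac{1-\theta}2+\frac\theta\beta .$$

Hölder's inequality gives

$$|hu|_2\le|h|_q|u|_\beta,\qquad |h|_q\le|h|_2^{1-\theta}|h|_\beta^\theta. \tag{A2}$$

LEMMA A.2. *Let $4\le\beta<\infty$, and let $y^1,\dots,y^p\in\mathbb R^n$ satisfy $|y^j|_\beta\le A$. Let $\mathcal H$ be the convex hull of the vectors $\pm y^j$, and let $\mathcal F=\{f\in\mathcal H:|f|_2\le R\}$. If the $g_i$ are independent standard normal, then*

$$E\sup_{f\in\mathcal F}\Big|\frac1n\sum_{i=1}^ng_if(i)^2\Big|\le c(\beta)\,R^{1-\theta}A^{1+\theta}\Big(\frac{\log(2p)}n\Big)^{1/2}.$$

The nets come from Maurey's empirical method, as in Rudelson and Vershynin [21]. We chain the squared remainders rather than the squares, so that each link is linear in $f$ and the scales sum geometrically. That a gap between integrability exponents can remove logarithms is familiar from Bourgain's work on $\Lambda(p)$ sets [8].

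PROOF. Put $\ell=\log(2p)$. Given $f\in\mathcal H$, let $\xi_1,\dots,\xi_m$ be i.i.d. with values in $\{\pm y^j\}$ and mean $f$. With independent random signs $\epsilon_l$, symmetrization and Khintchine's inequality in each coordinate give

$$E\Big|f-\frac1m\sum_l\xi_l\Big|_\beta\le\frac2mE\Big|\sum_l\epsilon_l\xi_l\Big|_\beta\le\frac{2\sqrt\beta}mE\Big|\sum_l\xi_l^2\Big|_{\beta/2}^{1/2}\le2A\sqrt{\beta/m}.$$

Hence $(2p)^m$ balls of this radius cover $\mathcal F$. Choose a point of $\mathcal F$ in each ball that meets it, and take $m=\lceil16\beta4^s\rceil$. For each $s\ge1$ this yields a set $\mathcal N_s\subset\mathcal F$ with $\log|\mathcal N_s|\le17\beta4^s\ell$, and a map $f\mapsto f_s\in\mathcal N_s$ with $|f-f_s|_\beta\le2^{-s}A$. The same holds for $s=0$ with $\mathcal N_0=\{0\}$.

Since $f_s\to f$, we have, coordinatewise,

$$f^2=\sum_{s\ge0}\big\{(f-f_s)^2-(f-f_{s+1})^2\big\}=\sum_{s\ge0}(f_{s+1}-f_s)(2f-f_s-f_{s+1}). \tag{A3}$$

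Fix $s$ and partition $\mathcal F$ into cells according to the pair $(f_s,f_{s+1})$. The logarithm of the number of cells is at most $85\beta4^s\ell$. On a given cell $h=f_{s+1}-f_s$ is a fixed vector, with $|h|_2\le2R$ and $|h|_\beta\le2^{1-s}A$. By (A2),

$$|h|_q\le H_s:=2R^{1-\theta}A^\theta2^{-s\theta}.$$

The other factor, $u=2f-f_s-f_{s+1}$, lies in $4\mathcal H$ and satisfies $|u|_\beta\le2^{1-s}A$.

Let $W$ be the supremum over the cell of $|n^{-1}\sum_ig_ih(i)u(i)|$. The sum is linear in $u$, and $|hy^j|_2\le H_sA$ by (A2). Therefore

$$EW\le4E\max_j\Big|\frac1n\sum_ig_ih(i)y^j(i)\Big|\le4H_sA\sqrt{2\ell/n}.$$

As a function of $g$, $W$ is Lipschitz with constant at most $n^{-1/2}\sup_u|hu|_2\le n^{-1/2}2^{1-s}H_sA$. By (F1), the expected maximum of $W$ over all cells is at most

$$4H_sA\sqrt{2\ell/n}+2^{1-s}H_sA\sqrt{170\beta4^s\ell/n}\le c(\beta)H_sA\sqrt{\ell/n}.$$

Sum over $s$ using (A3), and note that $\sum_sH_s=2R^{1-\theta}A^\theta/(1-2^{-\theta})$. □

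PROOF OF PROPOSITION 1. *Cases* (a) *and* (b). Fix $I$ of size $k$ and a point $v$ of its net. The variance of $(v^T\mathbf X)^2$ is at most $K^4$. Suppose $b=\lceil8x_k\rceil\le n$. By Chebyshev's inequality, each group average is within $2K^2\lfloor n/b\rfloor^{-1/2}$ of $v^T\Sigma v$ with probability at least $3/4$. Hoeffding's inequality then gives

$$|\hat q(v)-v^T\Sigma v|\le9K^2\sqrt{x_k/n}$$

with probability at least $1-e^{-x_k}$. If $b>n$, the same bound holds because $v^T\Sigma v\le K^2$. The failure probabilities sum to at most $\sum_{k\le p}9^kN_ke^{-x_k}=\delta$.

Outside the failure event, the definition of $\hat S^I$ gives $|v^T(\hat S^I-\Sigma_I)v|\le18K^2\sqrt{x_k/n}$ on the net. Hence $\|\hat S^I-\Sigma_I\|\le36K^2\sqrt{x_k/n}$. It remains to use $N_k\le p$ in case (a) and $N_k\le p^k$ in case (b).

In the remaining cases we take $c_1\ge1/\varepsilon_0$, so that (3) is automatic when $\rho(|I|)>1$. We need only consider sizes $k$ with $\rho=\rho(k)\le1$. Let $\mathbf Y$ be the clipped version of $\mathbf X$ and let $\Sigma'=E\mathbf Y\mathbf Y^T$. Under (T2) we have $P(|X_j|>T)\le\eta$, so Hölder's inequality gives

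$$|X_j-Y_j|_a\le K\eta^{1/a-1/\beta},\qquad1\le a\le\beta. \tag{A4}$$

*Case* (c). Here

$$\rho=k^{(1+\theta)/2}\eta^{1/2},\qquad k\eta^{1-2/\beta}=\rho^{2-4/\beta}\le\rho. \tag{A5}$$

Let $\mathcal V$ be the set of unit vectors with at most $k$ nonzero entries. Each $v\in\mathcal V$ has $\sum_j|v_j|\le\sqrt k$.

We first bound the bias. For $v\in\mathcal V$ put $f=v^T\mathbf X$ and $d=v^T(\mathbf X-\mathbf Y)$. Since $|f|_2\le\varepsilon_0^{-1/2}$ and $|f|_\beta\le K\sqrt k$, (A2) gives $|f|_q\le ck^{\theta/2}$. The conjugate exponent $q'$ satisfies $1/q'=1/2+1/\beta$. Thus (A4) gives $|d|_{q'}\le K\sqrt{k\eta}$ and $|d|_2^2\le K^2k\eta^{1-2/\beta}$. By (A5),

$$|v^T(\Sigma'-\Sigma)v|\le2|f|_q|d|_{q'}+|d|_2^2\le c\rho. \tag{A6}$$

In particular, $M:=\sup_{\mathcal V}v^T\Sigma'v\le c$.

Next let

$$Z=\sup_{v\in\mathcal V}|v^T(\hat S-\Sigma')v|,\qquad \hat K^\beta=\max_j\frac1n\sum_i|Y_{ij}|^\beta .$$

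The variables $U_{ij}=|Y_{ij}/T|^\beta$ lie in $[0,1]$ and have mean at most $\eta$, so $E\exp(\sum_iU_{ij})\le\exp\{(e-1)n\eta\}$. By Jensen's inequality,

$$E\max_j\sum_iU_{ij}\le\log p+(e-1)n\eta\le en\eta .$$

That is, $E\hat K^\beta\le eK^\beta$.

Gaussian symmetrization gives $EZ\le3E\sup_{\mathcal V}|n^{-1}\sum_ig_i(v^T\mathbf Y_i)^2|$. Conditionally on the data, apply Lemma A.2 with

$$y^j=\sqrt k\,(Y_{1j},\dots,Y_{nj}),\qquad A=\sqrt k\,\hat K,\qquad R^2=M+Z.$$

Every vector $(v^T\mathbf Y_i)_{i\le n}$ with $v\in\mathcal V$ belongs to the resulting set $\mathcal F$. Taking expectations and using Hölder's inequality,

$$EZ\le c\rho\,(M+EZ)^{(1-\theta)/2}(E\hat K^2)^{(1+\theta)/2}\le c\rho\,(1+EZ)^{1/2}.$$

Since $Z$ is bounded and $\rho\le1$, this implies first $EZ\le c$ and then $EZ\le c\rho$.

Finally, for $v\in\mathcal V$ we have $0\le(v^T\mathbf Y)^2\le kT^2$. By (A2) we also have $E(v^T\mathbf Y)^4\le M^{1-\theta}(kK^2)^{1+\theta}$. Apply (F2), with $x=n\eta$, to a countable dense subset of $\mathcal V$. By (A5), with probability at least $1-\delta/p$,

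$$Z\le c\big(\rho+k^{(1+\theta)/2}\eta^{1/2}+k\eta^{1-2/\beta}\big)\le c\rho .$$

Combine this with (A6) and take a union bound over $k\le p$.

*Case* (d). By (A4) with $1/a=1-1/\beta$,

$$|EY_jY_l-\sigma_{jl}|\le|X_j-Y_j|_a|X_l|_\beta+|Y_j|_\beta|X_l-Y_l|_a\le2K^2\eta^{1-2/\beta}.$$

Also $|Y_jY_l|\le T^2$, and $E(Y_jY_l)^2\le\max_jEY_j^4\le T^{4-\beta}K^\beta=K^4\eta^{1-4/\beta}$. Apply Bernstein's inequality to every entry, noting that $\log(2p^2/\delta)\le2n\eta$. With probability at least $1-\delta$,

$$\max_{j,l}|\hat S_{jl}-\sigma_{jl}|\le c\,\eta^{1-2/\beta}. \tag{A7}$$

Row sums now give (3).

*Case* (e). Condition (T3) gives $P(|X_j|>T)\le2\eta^2$ and $EX_j^4\le2K^4$. By the Cauchy–Schwarz inequality,

$$|EY_jY_l-\sigma_{jl}|\le E\big[|X_jX_l|\,\mathbf 1\{\max(|X_j|,|X_l|)>T\}\big]\le3K^2\eta .$$

For $|I|=k$ it follows that $\|\Sigma'_I-\Sigma_I\|\le3K^2k\eta\le c\rho$, and so $\|\Sigma'_I\|\le c$. Apply (F3) to the matrices $(\mathbf Y_i\mathbf Y_i^T-\Sigma')_I$, with $b=kT^2$, $\sigma^2=kT^2\|\Sigma'_I\|$ and $x=3n\eta$. This gives $\|\hat S_I-\Sigma'_I\|\le c(\rho+\rho^2)\le c\rho$. There are at most $p^2$ intervals, so the total failure probability is at most $2p^3(\delta/p)^3\le\delta$. □

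PROOF OF THEOREM 3. We use Fano's inequality in the following form. Suppose $P_0,\dots,P_N$ are laws with $N\ge16$ and

$$n\,\mathrm{KL}(P_l\,\|\,P_0)\le\tfrac14\log N,\qquad1\le l\le N. \tag{A8}$$

Then any rule that guesses $l\in\{1,\dots,N\}$ from $n$ observations errs with probability at least $1/2$ for some $l$.

Let $0<\gamma\le\min(1,C,\varepsilon_0^{-1}-1)$ be a small constant. In each construction $P_l$ has covariance

$$\Sigma_l=J+b\,u_lu_l^T,\qquad 0<b\le\gamma k^{-\alpha}.$$

Here $u_l$ has $k$ nonzero entries, each $\pm k^{-1/2}$, and $|u_l^Tu_{l'}|\le1/2$ for $l\ne l'$. Suppose the support of $u_l$ is an interval of some $\pi\in\Pi$. Then $t_\pi(\Sigma_l,m)\le b\le Cm^{-\alpha}$ for $m<k$, and $t_\pi(\Sigma_l,m)=0$ for $m\ge k$. Thus $\Sigma_l\in\mathcal U_\Pi$.

Evaluating the quadratic form at $u_l$ gives $\|\Sigma_l-\Sigma_{l'}\|\ge3b/4$, and hence $\|\Sigma_l^{-1}-\Sigma_{l'}^{-1}\|\ge3\varepsilon_0^2b/4$. It therefore suffices to verify the tail condition and (A8) with $b\ge c\psi$. Taking $\eta_0$ small makes $n$ and $p$ as large as we need.

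In cases (a) and (b) we take $P_0=\mathcal N(0,J)$ and $P_l=\mathcal N(0,\Sigma_l)$, as in lower bounds for spiked models [10]. Condition (T1) holds because $3\|\Sigma_l\|^2\le12$. Also,

$$\mathrm{KL}(P_l\,\|\,P_0)=\{b-\log(1+b)\}/2\le b^2/4 .$$

*Case* (a). This bound is due to [12]; we include a proof for completeness. Let $k=\lceil n^{1/(2\alpha+1)}\rceil$ and $b=\gamma k^{-\alpha}$. Hoeffding's inequality and greedy selection give $N\ge e^{k/8}/2$ admissible vectors $u_l$ on the first $k$ coordinates. Since $nb^2\le\gamma^2k$, (A8) holds for small $\gamma$. It also holds with $k=1$, $b=\gamma\eta^{1/2}$ and the $p$ coordinate vectors. Use whichever construction has the larger $b$.

In cases (b)–(e) put $k=\lceil\psi^{-1/\alpha}\rceil$ and $b=\gamma k^{-\alpha}$, so that $b\ge c\psi$. For small $\eta_0$, $k$ is large and

$$k\le2\eta^{-1/(\alpha+1)}\le2p^{1/(\alpha+1)}.$$

Consequently $L=\lfloor p/k\rfloor$ satisfies $\log(L/4)\ge c\log p$.

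*Case* (b). Take $k$ disjoint groups of $L$ indices, and consider the $L^k$ sets having one index in each group. Each such set shares more than $k/2$ indices with at most $2^kL^{k/2}$ of them. Greedy selection gives $N\ge(L/4)^{k/2}$ sets whose pairwise intersections have size at most $k/2$. Let the $u_l$ be their normalized indicators. Since $nb^2\le\gamma^2k\log p$, (A8) holds for small $\gamma$.

*Cases* (c)–(e). Take $N=L$ disjoint blocks of $k$ consecutive indices, and let $u_l$ be the normalized indicator of block $l$. Define

$$(a,w)=\begin{cases}(1,\ k^{-\beta/(\beta-2)})&\text{in case (c)},\\ (k^{-\alpha},\ \eta)&\text{in case (d)},\\ (1,\ 1/(k\log k))&\text{in case (e)},\end{cases}\qquad\tau^2=\frac a{kw},\qquad\Delta=\frac ba\le1 .$$

For small $\eta_0$ we have $w\le1/2$.

Under $P_0$ the blocks are independent, and any leftover coordinates are independent standard normal. Each block has the law of $\xi\mathbf 1+\zeta$, where $\mathbf 1$ is the vector of $k$ ones and $\zeta\sim\mathcal N(0,J-a\mathbf 1\mathbf 1^T/k)$. The scalar $\xi$ is independent of $\zeta$. It equals $\pm\tau$ with probability $w/2$ each, and $0$ otherwise. Thus $P_0$ has covariance $J$.

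To define $P_l$, replace $w$ by $w(1+\Delta)$ in the law of $\xi$ in block $l$, keeping $\tau$ and $a$ fixed. The covariance becomes $J+a\Delta u_lu_l^T=\Sigma_l$.

In cases (c) and (d), the choice of $k$ and $w$ gives $w\tau^\beta\le1$. Hence $|X_j|_\beta\le2^{1/\beta}+\sqrt\beta\le K$ under every $P_l$, which is (T2). In case (e), $\tau^2=\log k$, so $Ee^{\xi^2}\le1+2/\log k\le2$. Also $Ee^{\zeta_j^2/4}\le\sqrt2$. Convexity of $x\mapsto e^{x^2}$ gives $Ee^{X_j^2/9}\le2$, which implies (T3).

The laws $P_l$ and $P_0$ arise from the same randomization applied to Bernoulli variables with means $w(1+\Delta)$ and $w$. By data processing and the $\chi^2$ bound,

$$\mathrm{KL}(P_l\,\|\,P_0)\le\frac{w\Delta^2}{1-w}\le2w\Delta^2 .$$

In case (c), $w\Delta^2=\gamma^2k^{-2\alpha-\beta/(\beta-2)}\le\gamma^2\eta$. In case (d), $w\Delta^2=\gamma^2\eta$. In case (e), $\log k\ge\log(1/\eta)/(4\alpha+2)$, so

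$$w\Delta^2=\frac{\gamma^2k^{-2\alpha-1}}{\log k}\le\frac{\gamma^2\eta\log(1/\eta)}{\log k}\le(4\alpha+2)\gamma^2\eta .$$

In all three cases $n\,\mathrm{KL}(P_l\,\|\,P_0)\le c\gamma^2\log p$, and (A8) holds for small $\gamma$. □

PROOF OF THEOREM 4. Suppose such an estimate exists. Decreasing $\epsilon$ if necessary, we may assume

$$\Big(\frac12+\epsilon\Big)\frac{\alpha+2}{\alpha+1}<1 .$$

Put $w=n^{-1/2-\epsilon}$, define the real number $k$ by $w(2k)^{\alpha+1}=C$, and let $m=\lceil k/w\rceil$. Then $k\to\infty$, $kw\to0$, and $m\le n$ for large $n$.

Given the graph, form the $n\times m$ adjacency matrix between the first $n$ vertices and the next $m$, coding edges by $1$ and nonedges by $-1$. Append $n-m$ columns of independent random signs, and multiply each row by a further independent random sign. Apply $\tilde\Sigma$ to the $n$ rows.

Under the null, the rows are i.i.d. with mean zero and covariance $J$. Under the alternative, condition on the set $B$ of marked vertices among the $m$ column vertices. The rows are again i.i.d. with mean zero and unit variances. Their covariances equal $w$ for distinct indices in $B$, and zero for all other distinct pairs.

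With probability tending to one, $k/2+1\le|B|\le2k$. In that event the eigenvalues of $\Sigma$ lie in $[1-w,1+2kw]$. An ordering $\pi$ that lists $B$ first has $t_\pi(\Sigma,l)\le2kw=C(2k)^{-\alpha}$ for $l\le2k$, and $t_\pi(\Sigma,l)=0$ for larger $l$. So $\Sigma\in\mathcal U_\Pi$ for large $n$, while $\|\Sigma-J\|\ge kw/2$.

Finally,

$$kw\asymp n^{-\alpha/(2\alpha+2)-\epsilon\alpha/(\alpha+1)},$$

so the error of $\tilde\Sigma$ is $o_P(kw)$ under both hypotheses. Compute $\|\tilde\Sigma-J\|$ to within $kw/8$, and reject when the result exceeds $kw/4$. This test runs in polynomial time and both its error probabilities tend to zero, contradicting Assumption PC. □
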